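\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\tmix}{\tau_{\mathrm{mix}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Mixing of a constrained Ising process: a short proof]
{A short proof of the mixing time bounds for a constrained Ising process on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the kinetically constrained Ising process on the torus
$\mathbb{Z}_L^d$, $d\ge 3$, with $n=L^d$ vertices and density $c/n$. Pillai and
Smith proved that its mixing time lies between constant multiples of $n^3$ and
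$n^3\log n$. We give a short, elementary and self-contained proof of their
theorem. The upper bound comes from a single Poincar\'e inequality, weighted by a
power of the number of particles, which we deduce from a Fourier estimate for one
random walk. A short additional argument removes the logarithm and shows that the
mixing time has order $n^3$, as Pillai and Smith conjectured.
\end{abstract}

\maketitle

\section{Introduction}\label{SecIntro}

The kinetically constrained Ising process (KCIP), also called the FA-1f model, is
a particle system that goes back to the work of Fredrickson and Andersen on
glasses \cite{FA84}. It is defined by a finite connected graph $(V,E)$ with $n$
vertices and a density $0<p<1$. We identify a configuration with its set
$A\subseteq V$ of occupied vertices. One step of the chain $\{X_t\}_{t\ge0}$
begins with the choice of a uniform vertex $x$. If $x$ has an occupied neighbour,
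it becomes occupied with probability $p$ and vacant with probability $1-p$.
Otherwise nothing happens.

The empty configuration can be neither entered nor left, so the state space is
$\Omega=\{A\subseteq V: A\neq\emptyset\}$. On $\Omega$ the transition kernel $P$
is irreducible, aperiodic, and reversible with respect to
\begin{equation}\label{EqPi}
\pi(A)=\frac{r^{|A|}}{Z},\qquad r=\frac{p}{1-p},\qquad Z=(1+r)^n-1 .
\end{equation}
Its mixing time is
\[
\tmix=\min\Big\{t\ge1:\ \max_{A\in\Omega}\|P^t(A,\cdot)-\pi\|_{\mathrm{TV}}<\tfrac14\Big\}.
\]

From now on the graph is the nearest-neighbour torus $V=\mathbb{Z}_L^d$ with
$L\ge2$, and $p=c/n$, where $n=L^d>c$. In this setting a conjecture of Aldous
\cite{Ald}, motivated by data storage in networks, predicted that
$\tmix=O(n^{2+2/d})$. Pillai and Smith disproved it with the following result,
for which we give a new proof.

\begin{thm}[Pillai and Smith \cite{PS17}]\label{ThmMain}
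For every $0<c<\infty$ and $d\ge3$ there are constants $0<C_1,C_2<\infty$,
depending only on $c$ and $d$, such that
\[
C_1n^3\le\tmix\le C_2n^3\log n .
\]
\end{thm}

Pillai and Smith conjectured that the lower bound gives the true order (see the
last section of \cite{PS17}, and \cite[Remark 1.1]{PS19}). One extra step in our
argument confirms this. We do not know of an earlier proof.

\begin{thm}[Order of the Mixing Time]\label{ThmSharp}
In the setting of Theorem \ref{ThmMain}, $\tmix\le C_3n^3$ for a constant
$C_3=C_3(c,d)$.
\end{thm}

Since $1\le\tmix<\infty$ for each $L$, we may and do assume that $n$ is large. The
letter $C$ stands for finite constants that depend only on $c$ and $d$, not always
the same one. We will often use that $nr\ge c$, and that $nr\to c$ and
$Z\to e^c-1$ as $n\to\infty$.

\subsection{Relationship to earlier work}
The proof in \cite{PS17} follows the trajectories of the process. It establishes a
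drift condition for the number of particles by coupling with coalescing random
walks \cite{Cox89}, compares traces of the chain with exclusion processes
\cite{Yau97}, estimates occupation times, and assembles these bounds through the
relation between mixing and hitting times \cite{PeSo15}. None of these steps is
needed here.

The work closest to ours is that of Hartarsky, Martinelli and Toninelli
\cite{HMT22}, who found a much shorter route through Dirichlet forms. They compare
the KCIP with a coalescing and branching exclusion process, and bound the
log-Sobolev constant of the latter using those of the Bernoulli--Laplace model and
of a birth and death chain. Their results cover general graphs and densities. In
the present setting and time scale they give relaxation time $O(n^3)$ and mixing
time $O(n^3\log^2n)$, one logarithm more than Theorem \ref{ThmMain}.

We take from \cite[Section 4.1]{HMT22} the idea of studying a function $f$ on
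$\Omega$ through the functions $x\mapsto f(A\cup\{x\})$ on the torus, and our Lemma
\ref{LemCompare} merges two of their comparisons into one. In \cite{HMT22} the
extra particle $x$ is sent to one chosen particle of $A$. The new point here is to
use all of $A$ as the target. This gains a power of $|A|$, and with that gain an
elementary recursion can replace the log-Sobolev inequalities.

The other ingredients are standard, and we include their proofs. Lemma
\ref{LemGeneral} is a version of Nash's argument for finite chains
\cite{DSC96,GMT06}, with a hypothesis modelled on Wang's super-Poincar\'e
inequality \cite{Wang00}. Lemma \ref{LemTorus} is a weak form of the classical
lower bound on the capacity of a set in terms of its size. For the lower bound in
Theorem \ref{ThmMain} we apply the bottleneck argument of \cite[Chapter 7]{LPW09}
to the obstruction identified in \cite{PS17}; Shapira \cite{Sha20} has another
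proof, by a test function. See \cite{HT} for a general account of kinetically
constrained models.

\subsection{Outline of the paper}
Section \ref{SecRoadmap} describes the strategy. Section \ref{SecGeneral} contains
a general mixing bound, and Section \ref{SecLower} proves the lower bound. Sections
\ref{SecWalk} and \ref{SecWeighted} establish the weighted Poincar\'e inequality,
from which Theorem \ref{ThmMain} is deduced in Section \ref{SecProof}. The
logarithm is removed in Section \ref{SecSharp}, and Section \ref{SecConclusion}
comments on other graphs.

\section{A Roadmap for the Argument}\label{SecRoadmap}

\subsection{Heuristics and time scales}
The following picture is only motivation. An isolated particle moves by creating a
neighbour and then disappearing, which takes about $n^2$ steps. For $d\ge3$ a
random walk finds a given vertex in about $n$ moves, and this explains the scale
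$n^3$. A set of $k$ vertices is easier to find: however they are arranged, about
$nk^{-(1-2/d)}\le nk^{-1/4}$ moves suffice. Thus $k$ particles, each looking for
the others, should lose one of their number at rate at least of order
$k^{5/4}/n^3$. Each loss lowers $\log(1/\pi)$ by about $\log n$, so an $L^2$
argument should need about $\sum_k n^3k^{-5/4}\log n$ steps. All that matters
about the exponent $5/4$ is that this series converges.

\subsection{Proof sketch}
Write $A+x=A\cup\{x\}$, and let $\partial A$ be the set of vertices outside $A$
that have a neighbour in $A$. Since $P(A,A+x)=p/n$ for $x\in\partial A$, the
Dirichlet form of the KCIP is
\begin{equation}\label{EqDir}
\cE(f)=\langle f,(I-P)f\rangle_\pi
=\frac pn\sum_{A\in\Omega}\pi(A)\sum_{x\in\partial A}\big(f(A+x)-f(A)\big)^2 .
\end{equation}
The upper bound takes three steps.
\begin{itemize}
\item[\textbf{Step 1.}] The form $n^3\cE(f)$ controls the gradients of the
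functions $x\mapsto f(A+x)$ (Lemma \ref{LemCompare}). Such a function equals
$f(A)$ on $A$, so its gradient controls its distance from $f(A)$, with a gain of
$|A|^{1/4}$ (Lemma \ref{LemTorus}).
\item[\textbf{Step 2.}] A recursion in the number of particles then gives
$\sum_A\pi(A)|A|^{5/4}f(A)^2\le Cn^3\cE(f)$ for suitably centred $f$ (Proposition
\ref{PropWeighted}).
\item[\textbf{Step 3.}] A density with large variance must owe most of that
variance to configurations with many particles. By Step 2 the variance then
decays quickly, and Lemma \ref{LemGeneral} adds up the times.
\end{itemize}

\section{A General Mixing Bound for Reversible Markov Chains}\label{SecGeneral}

A \emph{density} is a function $h\ge0$ with mean $1$ under $\pi$, and $\Var$
denotes variance under $\pi$.

\begin{lemma}[Decay of the Variance]\label{LemGeneral}
Let $P$ be a Markov kernel on a finite set, reversible with respect to $\pi>0$,
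with nonnegative eigenvalues and Dirichlet form $\cE$. Let $R_1,\dots,R_m>0$ and
$\frac14=M_1<M_2<\dots<M_{m+1}$, where $M_{m+1}\ge1/\min\pi$. Suppose that every
density $h$ satisfies
\begin{equation}\label{EqSuper}
\Var(h)\le R_k\,\cE(h)+\tfrac12M_k,\qquad 1\le k\le m .
\end{equation}
Then $\tmix\le\sum_{k=1}^m t_k$, where $t_k=\lceil 2R_k\log(M_{k+1}/M_k)\rceil$.
\end{lemma}

\begin{proof}
Fix a starting state $A$, and put $h_t=P^t(A,\cdot)/\pi$ and $v_t=\Var(h_t)$. Then
$v_0<M_{m+1}$, and $h_{t+1}=Ph_t$ by reversibility. As the spectrum of $P$ lies in
$[0,1]$,
\[
v_t-v_{t+1}=\langle h_t,(I-P^2)h_t\rangle_\pi\ge\cE(h_t)\ge0 .
\]
While $v_t\ge M_k$, inequality \eqref{EqSuper} gives $\cE(h_t)\ge v_t/(2R_k)$, and
hence $v_{t+1}\le e^{-1/(2R_k)}v_t$. So once $v_t$ is below $M_{k+1}$, it falls
below $M_k$ within $t_k$ further steps. At time $t=\sum_kt_k$ we therefore have
$v_t<\frac14$, and $\|P^t(A,\cdot)-\pi\|_{\mathrm{TV}}\le\frac12\sqrt{v_t}<\frac14$
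by Cauchy--Schwarz.
\end{proof}

The KCIP has nonnegative eigenvalues. Indeed, the constraint at $x$ does not
involve the state of $x$, so the update at $x$ is idempotent as well as
reversible. Thus $P$ is an average of orthogonal projections in $L^2(\pi)$.

\section{Lower Bound on the Mixing Time}\label{SecLower}

\begin{lemma}[Bottleneck]\label{LemLower}
We have $\tmix\ge n^3/C$.
\end{lemma}

\begin{proof}
Let $F\subset\Omega$ consist of the $n$ singletons and the $dn$ pairs of adjacent
vertices. Then
\[
\pi(F)=\frac{nr+dnr^2}{Z}\longrightarrow\frac{c}{e^c-1}\in(0,1).
\]
The chain can leave $F$ only by adding a third particle next to an adjacent pair,
so
\[
Q:=\sum_{A\in F}\pi(A)P(A,F^c)\le\frac{dnr^2}{Z}\cdot\frac{4dp}{n}\le\frac{C}{n^3}.
\]
By reversibility the flow from $F^c$ to $F$ is also $Q$. Choose $S\in\{F,F^c\}$
with $\pi(S)\le\frac12$, and start the chain from $\pi(\cdot\mid S)$. Its law is
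at most $\pi/\pi(S)$ at all times, so a union bound gives
$\mathbb{P}[X_t\notin S]\le tQ/\pi(S)$. At $t=\tmix$ the left side is at least
$\pi(S^c)-\frac14\ge\frac14$. Hence $\tmix\ge\pi(S)/(4Q)\ge n^3/C$.
\end{proof}

\section{Comparing the KCIP with a Single Random Walk}\label{SecWalk}

For $g:V\to\R$, let
\[
D(g)=\sum_{\{x,y\}\in E}\big(g(x)-g(y)\big)^2,\qquad \bar g=\frac1n\sum_{x\in V}g(x).
\]
For $f:\Omega\to\R$ and any $A\subseteq V$, define $f_A:V\to\R$ by
$f_A(x)=f(A+x)$. Here $A$ may be empty. In sums that include the empty set we give
it the weight $\pi(\emptyset)=1/Z$ prescribed by formula \eqref{EqPi}.

\begin{lemma}[Moving One Particle]\label{LemCompare}
For every $f:\Omega\to\R$,
\[
\sum_{A\subseteq V}\pi(A)D(f_A)\le\frac{4d}{c^2}\,n^3\,\cE(f).
\]
\end{lemma}

\begin{proof}
For each edge $\{x,y\}$, pass from $A+x$ to $A+y$ through $A+x+y$. This gives
\[
D(f_A)\le2\sum_{x\in V}\sum_{y\sim x}\big(f(A+x+y)-f(A+x)\big)^2 .
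\]
Given $B\in\Omega$ and $x\in B$, the solutions of $A+x=B$ are $A=B$ and
$A=B\setminus\{x\}$. Their total weight is $(1+1/r)\pi(B)=\pi(B)/p$. Therefore
\[
\sum_{A\subseteq V}\pi(A)D(f_A)
\le\frac2p\sum_{B\in\Omega}\pi(B)\sum_{x\in B}\sum_{y\sim x}\big(f(B+y)-f(B)\big)^2 .
\]
The terms with $y\in B$ vanish, and each $y\in\partial B$ occurs at most $2d$
times. By \eqref{EqDir}, the right side is at most $4dnp^{-2}\cE(f)$.
\end{proof}

The next lemma is the only place where we use $d\ge3$.

\begin{lemma}[Large Targets]\label{LemTorus}
If $S\subseteq V$ is nonempty and $g:V\to\R$ satisfies $\sum_{x\in S}g(x)=0$, then
\[
\frac1n\sum_{x\in V}g(x)^2\le C|S|^{-1/4}D(g).
\]
\end{lemma}

\begin{proof}
Let $\hat g(\theta)=n^{-1/2}\sum_xg(x)e^{-2\pi i\,\theta\cdot x/L}$ for integer
vectors $\theta\in(-L/2,L/2]^d$. Then
\[
D(g)=\sum_\theta\lambda_\theta|\hat g(\theta)|^2,\qquad
\lambda_\theta=4\sum_{j=1}^d\sin^2\frac{\pi\theta_j}{L}\ge\frac{16\|\theta\|_\infty^2}{L^2}.
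\]
At most $C\ell^{d-1}$ vectors have $\|\theta\|_\infty=\ell$. Since $d>8/3$, it
follows that
\begin{equation}\label{EqEigSum}
\sum_{\theta\ne0}\lambda_\theta^{-4/3}\le CL^{8/3}\sum_{\ell=1}^L\ell^{\,d-1-8/3}\le Cn .
\end{equation}
Put $u=\mathbf 1_S/|S|$, so that $|\hat u(\theta)|^2\le1/n$ and
$\sum_\theta|\hat u(\theta)|^2=1/|S|$. By Parseval's identity,
\[
0=\sum_xg(x)u(x)=\bar g+\sum_{\theta\ne0}\hat g(\theta)\overline{\hat u(\theta)} .
\]
Applying Cauchy--Schwarz, then H\"older's inequality, then \eqref{EqEigSum}, we get
\[
\bar g^{\,2}\le D(g)\sum_{\theta\ne0}\frac{|\hat u(\theta)|^2}{\lambda_\theta}
\le D(g)\bigg(\sum_{\theta\ne0}\frac{|\hat u(\theta)|^2}{\lambda_\theta^{4/3}}\bigg)^{3/4}
\bigg(\sum_{\theta}|\hat u(\theta)|^2\bigg)^{1/4}
\le C|S|^{-1/4}D(g).
\]
Finally,
\[
\frac1n\sum_xg(x)^2-\bar g^{\,2}=\frac1n\sum_{\theta\ne0}|\hat g(\theta)|^2\le\frac{L^2}{n}D(g),
\]
and $L^2/n\le n^{-1/3}\le|S|^{-1/4}$.
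\end{proof}

\section{A Weighted Poincar\'e Inequality for the KCIP}\label{SecWeighted}

\begin{prop}[Weighted Poincar\'e Inequality]\label{PropWeighted}
If $f:\Omega\to\R$ satisfies $\sum_{x\in V}f(\{x\})=0$, then
\[
\sum_{A\in\Omega}\pi(A)\,|A|^{5/4}f(A)^2\le Cn^3\,\cE(f).
\]
\end{prop}

\begin{proof}
Set $f(\emptyset)=0$, and for $0\le k\le n$ define
\[
a_k=\sum_{|A|=k}\pi(A)f(A)^2,\qquad b_k=k^{5/4}a_k,\qquad D_k=\sum_{|A|=k}\pi(A)D(f_A).
\]
Let $1\le k\le n$ and $|A|=k-1$. If $A\neq\emptyset$, the function $f_A-f(A)$
vanishes on $S=A$. If $A=\emptyset$, it sums to zero over $S=V$. In both cases
$|S|\ge k/2$, so Lemma \ref{LemTorus} gives
\[
\frac1n\sum_{x\in V}f(A+x)^2\le2f(A)^2+Ck^{-1/4}D(f_A).
\]
A set $B$ of size $k$ can be written in exactly $k$ ways as $A+x$ with
$x\notin A$, and then $\pi(B)=r\pi(A)$. As $nr$ is bounded, there is a constant
$K=K(c,d)$ such that
\[
ka_k=r\sum_{|A|=k-1}\pi(A)\sum_{x\notin A}f(A+x)^2\le K\big(a_{k-1}+k^{-1/4}D_{k-1}\big).
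\]
Multiply by $k^{1/4}$ and use $k^{5/4}a_{k-1}\le3b_{k-1}$, which holds also for
$k=1$ because $a_0=0$. The result is
\[
b_k\le\frac{3K}{k}\,b_{k-1}+KD_{k-1},\qquad b_0=0 .
\]
Since $k(k-1)\cdots(k-i+1)\ge i!$, iterating gives
$b_k\le K\sum_{i=0}^{k-1}\frac{(3K)^i}{i!}D_{k-1-i}$. Summing over $k$ and
applying Lemma \ref{LemCompare},
\[
\sum_{k=1}^nb_k\le Ke^{3K}\sum_{j=0}^{n-1}D_j\le Cn^3\cE(f).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{ThmMain}}\label{SecProof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
The lower bound is Lemma \ref{LemLower}. For the upper bound we check
\eqref{EqSuper}. Let $h$ be a density, let $m_1$ be its average over the
singletons, and put $f=h-m_1$. Then $\cE(f)=\cE(h)$ and
$\Var(h)\le\sum_{A\in\Omega}\pi(A)f(A)^2$. Bounding the terms with $|A|\ge k$ by
Proposition \ref{PropWeighted}, we obtain for $1\le k\le n$
\begin{equation}\label{EqSplit}
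\Var(h)\le Cn^3k^{-5/4}\cE(h)+W_k,\qquad
\text{where}\quad W_k=\sum_{1\le|A|<k}\pi(A)f(A)^2 .
\end{equation}
For large $n$, formula \eqref{EqPi} gives $\pi(A)\ge n^{-2|A|}$ for all
$A\in\Omega$. Since $0\le h\le1/\pi$, both $h(A)$ and $m_1$ lie in
$[0,n^{2|A|}]$. Hence
\begin{equation}\label{EqCrude}
W_1=0,\qquad W_k\le n^{4(k-1)}\quad(k\ge2).
\end{equation}
So \eqref{EqSuper} holds with $m=n$, $R_k=Cn^3k^{-5/4}$ and
$M_k=\frac14n^{5(k-1)}$. Also $M_{n+1}\ge n^{2n}\ge1/\min\pi$. Lemma
\ref{LemGeneral} now yields
\[
\tmix\le n+Cn^3\log n\sum_{k\ge1}k^{-5/4}\le C_2n^3\log n .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{ThmSharp}}\label{SecSharp}

The logarithm came from \eqref{EqCrude}, which allows $h$ to concentrate on one
configuration. To remove it we first average $h$ over the sets
$\Omega_j=\{A\subseteq V:|A|=j\}$. Conditioning on the number of particles is also
a step in \cite{PS17,PS19,HMT22}, the last two of which use the
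Bernoulli--Laplace chain for this purpose. This chain moves on $\Omega_j$ by
exchanging a uniform element of the current set with a uniform element of its
complement. We need only its spectral gap, which for $1\le j\le n/2$ equals
$n/(j(n-j))$ by a theorem of Diaconis and Shahshahani \cite{DS87}. Thus, if $m_j$
is the average of $h$ over $\Omega_j$,
\begin{equation}\label{EqBL}
\sum_{B\in\Omega_j}\big(h(B)-m_j\big)^2
\le\frac1{2n}\sum_{|A|=j-1}\ \sum_{x,y\notin A}\big(h(A+x)-h(A+y)\big)^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmSharp}]
Keep the notation of Section \ref{SecProof}, and suppose first that
$2\le k\le n^{1/5}$. As $\pi$ is constant on each $\Omega_j$,
\begin{equation}\label{EqLevels}
W_k=\sum_{j=1}^{k-1}\sum_{B\in\Omega_j}\pi(B)\big(h(B)-m_j\big)^2
+\sum_{j=1}^{k-1}\pi(\Omega_j)(m_j-m_1)^2 .
\end{equation}
Lemma \ref{LemTorus} with $S=V$ shows that every $g:V\to\R$ satisfies
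\[
\frac1{2n}\sum_{x,y\in V}\big(g(x)-g(y)\big)^2=\sum_{x\in V}\big(g(x)-\bar g\big)^2\le Cn^{3/4}D(g).
\]
Use this in \eqref{EqBL} with $g=h_A$, and then apply Lemma \ref{LemCompare}. The
first sum in \eqref{EqLevels} is at most
\[
Crn^{3/4}\sum_{A\subseteq V}\pi(A)D(h_A)\le Cn^{3-1/4}\cE(h)\le Cn^3k^{-5/4}\cE(h).
\]
Next, $\pi(\Omega_j)=\binom nj r^j/Z\ge(c/j)^j/Z\ge(\kappa j)^{-j}$ for a constant
$\kappa=\kappa(c)\ge1$. Since $h$ is a density, $0\le m_j\le(\kappa j)^j$, and the
second sum in \eqref{EqLevels} is at most $(\kappa k)^{2(k-1)}$.

If instead $k>n^{1/5}$, then \eqref{EqCrude} gives $W_k\le k^{20(k-1)}$. So for
all $2\le k\le n$,
\[
W_k\le Cn^3k^{-5/4}\cE(h)+(\kappa k)^{20(k-1)} .
\]
Together with \eqref{EqSplit} and $W_1=0$, this proves \eqref{EqSuper} with $m=n$,
$R_k=Cn^3k^{-5/4}$ and $M_k=\frac14(2\kappa k)^{20(k-1)}$. We still have
$M_{n+1}\ge n^{2n}$, but now $\log(M_{k+1}/M_k)\le20(1+\log(2\kappa k))$. By Lemma
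\ref{LemGeneral},
\[
\tmix\le n+Cn^3\sum_{k\ge1}\frac{1+\log k}{k^{5/4}}\le C_3n^3 .\qedhere
\]
\end{proof}

\section{Conclusion and Further Questions}\label{SecConclusion}

The proof of Lemma \ref{LemGeneral} bounds the variance of the density, so both
upper bounds hold for mixing in $L^2(\pi)$ as well as in total variation.

The torus entered only through its bounded degree and through Lemma
\ref{LemTorus}. That lemma is immediate for expanders of bounded degree. On such
graphs $\sum_x(g(x)-\bar g)^2\le CD(g)$, and if $g$ sums to zero over $S$ then
$|S|\,\bar g^{\,2}\le\sum_{x\in S}(g(x)-\bar g)^2$. Hence the KCIP with $p=c/n$
also has mixing time of order $n^3$ on these graphs, with constants depending on
$c$, the maximum degree and the spectral gap.

Lemma \ref{LemTorus} fails on the two-dimensional torus, where the conjectured
order is $n^3\log n$ \cite{PS19}. A lower bound of that order was proved in
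\cite{Sha20}, and the upper bound of \cite{HMT22} is $O(n^3\log^3n)$ on our time
scale. The argument given here does not close that gap.

\end{document}
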